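\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{open1}{Open Question 1}
\newtheorem*{open2}{Open Question 2}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{C_{\psi,\varphi}}

\begin{document}

\title[One-sided spectra of weighted composition operators]{One-sided spectra of weighted composition operators induced by automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every automorphism $\varphi$ of the unit disk and every bounded analytic weight $\psi$, we determine when $\W-\lambda$ is surjective, bounded below or semi-Fredholm on the Hardy spaces $H^p$ and the weighted Bergman spaces $A^p_\alpha$, $1\le p<\infty$. The weight need not be invertible or continuous at any boundary point. On $A^p_\alpha$ the answer compares two densities of Beurling--Seip type with the number $(\alpha+1)/p$.
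\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Write $\D$ for the unit disk, $\T$ for the unit circle, $dA$ for area measure, and $\rho(z)=1-|z|^2$. Let $1\le p<\infty$ and $\alpha>-1$. Throughout, $X$ is either the Hardy space $H^p$ or the Bergman space $A^p_\alpha$ of analytic functions in $L^p(dA_\alpha)$, where $dA_\alpha=\frac{\alpha+1}{\pi}\rho^\alpha dA$. An automorphism $\varphi$ of $\D$ and a function $\psi\in H^\infty$, $\psi\not\equiv0$, define the bounded operator
$$\W f=\psi\cdot f\circ\varphi$$
on $X$. Its spectrum $\sigma(\W)$ is the union of two one-sided spectra: the set $\sigma_{su}$ of those $\lambda$ for which $\W-\lambda$ is not surjective, and the set $\sigma_{ap}$ of those for which it is not bounded below.

Kamowitz \cite{Kam} found the spectrum on the disk algebra. Invertible operators on Hardy and Bergman spaces were studied by Gunatillake \cite{Gun} and by Hyv\"arinen et al.\ \cite{Hyv}. Gao and Zhou \cite{GZ} treated the non-invertible ones for $p=2$. They showed that the spectrum is a disk when $\varphi$ has infinite order, assuming that $\psi$ is continuous on $\overline\D$ if $\varphi$ is elliptic, and at the fixed points otherwise. They asked what happens without continuity.

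For rotations, discontinuous weights have since been considered in \cite{KO,DGZ,ABCC}. For invertible operators with hyperbolic symbol, Oliva-Maza \cite{OM} obtained results on the spectrum, the essential spectrum, kernels and ranges. Closest to the present paper is a theorem of Abad\'ias, Gonz\'alez-Do\~na and Oliva-Maza \cite{AGO}, again for invertible operators with hyperbolic symbol. It gives a sufficient condition for the surjectivity of $\W-\lambda$ in terms of the upper and lower limits of $|\psi|$ at the fixed points. On spaces of measurable functions, one-sided invertibility of such two-term operators is a classical subject; see \cite{Ant,KK}.

\subsection{Main Results}
We determine both one-sided spectra for all weights. We assume that $\varphi$ has infinite order and that $\lambda\ne0$. The remaining cases reduce to multiplication operators; see Remarks \ref{finite} and \ref{mult}.

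Put $\beta=0$ for $H^p$ and $\beta=(\alpha+1)/p$ for $A^p_\alpha$, and let $\gamma=\beta+1/p$. Then $Uf=(\varphi')^\gamma f\circ\varphi$ is an invertible isometry of $X$, and
$$\W=M_wU,\qquad w=\psi/(\varphi')^{\gamma},$$
where $M_w$ is multiplication by $w$. Let $\varphi_n$, $n\in\Z$, be the iterates of $\varphi$, and set
$$w_{(n)}=\prod_{k=0}^{n-1}w\circ\varphi_k,\qquad r_-=\lim_{n\to\infty}\inf_\D|w_{(n)}|^{1/n},\qquad r_+=\lim_{n\to\infty}\|w_{(n)}\|_\infty^{1/n}.$$
We shall use the following two conditions.
\begin{itemize}
\item[(S)] There is $N\ge1$ such that, at every point of $\D$,
$$|w_{(N)}|\le\tfrac12|\lambda|^N\quad\text{or}\quad|w_{(N)}\circ\varphi_N|\ge2|\lambda|^N.$$
\item[(B)] There is $N\ge1$ such that, at almost every point of $\T$,
$$|w_{(N)}|\ge2|\lambda|^N\quad\text{or}\quad|w_{(N)}\circ\varphi_N|\le\tfrac12|\lambda|^N.$$
\end{itemize}

Next we define the densities. Let $\phi_z(\zeta)=(z-\zeta)/(1-\bar z\zeta)$ and
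$$L=\log\frac1\rho,\qquad \M_rv(z)=\int_0^{2\pi}v(\phi_z(re^{i\theta}))\frac{d\theta}{2\pi}\quad(0<r<1).$$
With $b_0=1$, $b_n=\lambda^{-n}w_{(n)}\circ\varphi_{-n}$ and $V_n=\max_{0\le j\le n}\log|b_j|$, put
\begin{gather*}
\Omega(r)=\sup_{n\ge1}\ \sup_{z\in\D}\,(\M_rV_n-V_n)(z),\qquad D^+=\limsup_{r\to1}\frac{\Omega(r)}{L(r)},\\
D^-=\liminf_{r\to1}\frac1{L(r)}\ \sup_{n\ge1}\ \inf_{z\in\D}\,(\M_rV_{2n}-\log|b_n|)(z).
\end{gather*}
These quantities depend only on $\varphi$, $|w|$ and $|\lambda|$.

The parabolic case needs some conventions. We take the branch of $(\varphi')^\gamma$ that equals $1$ at the fixed point. We fix a conformal map $\Phi$ of $\D$ onto the upper half-plane $\HH$ with $\Phi\circ\varphi=\Phi\pm1$, and put $y=\operatorname{Im}\Phi$. \emph{In the definition of $D^-$ we then replace $\inf_{z\in\D}$ by $\liminf_{y(z)\to0}$.} Finally, $\Lambda$ denotes the set of constants that are locally uniform limits of sequences $w\circ\phi_{z_n}$ with $y(z_n)\to\infty$. If $\varphi$ is not parabolic, we put $\Lambda=\emptyset$.

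We prove the following.

$\bullet$ On $H^p$, $\W-\lambda$ is surjective if and only if (S) holds and $\Omega$ is bounded (Theorem \ref{Hsur}). It is bounded below if and only if (B) holds (Theorem \ref{Hap}).

$\bullet$ On $A^p_\alpha$, it is surjective if and only if (S) holds and $D^+<(\alpha+1)/p$ (Theorem \ref{Bsur}). It is bounded below if and only if $D^->(\alpha+1)/p$ and $\lambda\notin\Lambda$ (Theorem \ref{Bap}).

$\bullet$ On all these spaces, it is semi-Fredholm if and only if it is surjective or bounded below (Theorem \ref{semi}). If it is surjective but not invertible, then $\varphi$ is hyperbolic (Theorem \ref{spec}).

As a by-product, $\sigma(\W)=\{r_-\le|\lambda|\le r_+\}$, which contains the disk theorems of \cite{GZ}. For fixed $w$ this set does not depend on the space. The one-sided spectra do depend on it, and $\sigma_{ap}$ need not be circularly symmetric; see Examples \ref{ex1} and \ref{ex2}.

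Condition (B) is of the kind known for weighted shifts on $L^p$; see also \cite{KO} for rotations. The main new results are the other three criteria. The densities are modelled on those in Seip's theorems on interpolation and sampling \cite{Seip}.

\subsection{Preliminaries}
The letter $C$ denotes constants that may change from line to line. When $X=A^p_\alpha$, we also write $\|\cdot\|$ for the norm of $L^p(dA_\alpha)$. Adjoints are Banach space adjoints, and $P[\,\cdot\,]$ is the Poisson integral. Put
$$T=\lambda^{-1}\W,\qquad g_j=\lambda^{-1}w\circ\varphi_{-j}\quad(j\in\Z).$$
Our task is to study $I-T$. We have $b_n=g_1\cdots g_n$ and
\begin{equation}\label{powers}
T^n=U^nM_{b_n}=M_{g_0g_{-1}\cdots g_{1-n}}U^n.
\end{equation}
In particular, $\zeta-T$ is invertible for all $\zeta\in\T$ when $|\lambda|\notin[r_-,r_+]$. The functionals $\delta_z(f)=\rho(z)^\gamma f(z)$ have norm one, and
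\begin{equation}\label{delta}
\|T^{*n}\delta_z\|=|\lambda|^{-n}|w_{(n)}(z)|.
\end{equation}
For a sequence of functions $x=(x_j)$ define $(Fx)_j=x_j-g_jx_{j-1}$. Then
\begin{equation}\label{conj}
h_j-Th_{j-1}=U^j(Fx)_j\qquad\text{if } h_j=U^jx_j.
\end{equation}

The power $T^N$ is an operator of the same form as $T$, with $b_{jN}$ in place of $b_j$. Since $|b_{jN+i}|\le C|b_{jN}|$ for $0\le i<N$, passing from $T$ to $T^N$ changes $\Omega$ by a bounded amount. If $I-T^N$ is right invertible or bounded below, then so is $I-T$. When (S) holds, we can therefore pass to a power and take $N=1$. Condition (S) then reads
\begin{equation}\label{step}
|g_j|\ge2\quad\text{or}\quad|g_{j+1}|\le\tfrac12\qquad(j\in\Z).
\end{equation}
At any given point, $|g_i|<2$ now forces $|g_j|\le\frac12$ for all $j>i$, and $|g_i|>\frac12$ forces $|g_j|\ge2$ for all $j<i$. Consequently
\begin{equation}\label{Vsum}
V_n=\sum_{j=1}^n\log^+|g_j|,\qquad\sum_{j=0}^n|b_j|\le Ce^{V_n}.
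\end{equation}

\begin{lemma}\label{three}
Suppose that uniformly bounded analytic functions $g_j$ satisfy \eqref{step} on a connected set $G$. Then one of the following holds.
\begin{itemize}
\item[(a)] $|g_j|\le\frac12$ on $G$ for all $j$.
\item[(b)] $|g_j|\ge2$ on $G$ for all $j$.
\item[(c)] At each point of $G$, $|g_{-j}|\ge2$ and $|g_j|\le\frac12$ for all large $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The set of points of $G$ where $\sup_j|g_j|\le\frac12$ coincides with the set where $\sup_j|g_j|<2$. By equicontinuity it is both closed and open in $G$. The same is true of the set where $\inf_j|g_j|\ge2$. If both sets are empty, then (c) holds.
\end{proof}

The next lemma is a variant of Hedlund's characterization of uniformly expansive operators \cite{Hed}.

\begin{lemma}\label{abstract}
Let $B$ be a bounded operator and $q$ a continuous seminorm on a Banach space $Z$. Suppose that
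$$\|f\|\le C\big(\|(\zeta-B)f\|+q(f)\big)\qquad(f\in Z,\ \zeta\in\T).$$
Then there is $C'$ such that all bounded sequences $(h_j)_{j\in\Z}$ in $Z$ satisfy
\begin{equation}\label{apriori}
\sup_j\|h_j\|\le C'\sup_j\big(\|h_j-Bh_{j-1}\|+q(h_j)\big).
\end{equation}
If $q=0$, there is also $N\ge1$ such that
\begin{equation}\label{expand}
4\|B^Nf\|\le\|f\|+\|B^{2N}f\|\qquad(f\in Z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat Z=\ell^\infty(Z)/c_0(Z)$, with the induced operator $\hat B$ and the seminorm $\hat q=\limsup q$. The hypothesis holds on $\hat Z$ as well. Let $\mathcal Y$ be the Banach space of bounded sequences $(x_j)_{j\in\Z}$ in $\hat Z$ with $x_j=\hat Bx_{j-1}$ and $\hat q(x_j)=0$.

Suppose that \eqref{apriori} fails. After shifting indices, we find sequences $h^{(i)}$ of supremum norm one with $\|h_0^{(i)}\|\ge\frac12$, for which the supremum on the right tends to zero. They define a nonzero element of $\mathcal Y$. The map $(x_j)\mapsto(\hat Bx_j)=(x_{j+1})$ is an invertible isometry of $\mathcal Y$, so it has an approximate eigenvalue in $\T$. This contradicts the hypothesis.

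Now let $q=0$, and choose $\theta\in(0,1)$ with $C'(\theta^{-1}-1)\le\frac12$. Take $h_j=\theta^{|j-N|}B^jf$ for $0\le j<2N$ and $h_j=0$ otherwise. For $0<j<2N$ we have $\|h_j-Bh_{j-1}\|\le(\theta^{-1}-1)\|h_j\|$. Hence \eqref{apriori} gives
$$\|B^Nf\|\le2C'\theta^{N-1}\big(\|f\|+\|B^{2N}f\|\big),$$
and \eqref{expand} holds for large $N$.
\end{proof}

We use \eqref{expand} together with the following fact about numbers $s,t\ge0$:
\begin{equation}\label{arith}
4s\le1+st\quad\Longrightarrow\quad s\le\tfrac12\ \text{ or }\ t\ge2.
\end{equation}
We also need an estimate of Forelli--Rudin type. Integration in $dA(a)$ against the kernel
\begin{equation}\label{FR}
\frac{\rho(z)^\mu\rho(a)^\nu}{|z-a|\,|1-\bar az|^{\mu+\nu+1}}
\end{equation}
is bounded on $L^p(dA_\alpha)$ whenever $-\mu<(\alpha+1)/p<\nu+1$. This is \cite[Lemma 2.2]{Lue}, conjugated by $\rho^{\alpha/p}$. It remains true if $|z-a|$ is replaced by the larger quantity $|1-\bar az|$.

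\begin{lemma}\label{proj}
For real $\epsilon$ near $0$ there are projections $\Pi_\epsilon$ of $L^p(dA_\alpha)$ onto $X_\epsilon=\rho^\epsilon A^p_{\alpha+p\epsilon}$ such that $\|\Pi_\epsilon-\Pi_0\|\le C|\epsilon|$.
\end{lemma}

\begin{proof}
Let $\beta=(\alpha+1)/p$ and $s=2\beta$. Conjugating a weighted Bergman projection by $\rho^\epsilon$, put
$$\Pi_\epsilon f(z)=\frac{s+1}\pi\int_\D\Big(\frac{\rho(z)}{\rho(a)}\Big)^\epsilon\frac{\rho(a)^sf(a)}{(1-\bar az)^{s+2}}\,dA(a).$$
For $|\epsilon|\le\beta/2$ and $t>0$ we have $|t^\epsilon-1|\le C|\epsilon|(t^{\beta/2}+t^{-\beta/2})$. The assertion follows from \eqref{FR}.
\end{proof}

\section{Elliptic \& Hyperbolic Automorphisms}

\subsection{Circular Symmetry}
If $\varphi$ is hyperbolic, choose a conformal map $\Phi:\D\to\HH$ with $\Phi\circ\varphi=s\Phi$, $s>1$. For real $t$ put $E_t=\Phi^{it/\log s}$. These functions are invertible in $H^\infty$, and
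\begin{equation}\label{comm}
TM_{E_t}=e^{it}M_{E_t}T.
\end{equation}
The function $E=E_{2\pi}$ maps $\D$ onto an annulus, and its fibres are the orbits of $\varphi$.

\begin{lemma}\label{circ}
Let $\varphi$ be elliptic or hyperbolic. If $I-T$ is surjective, or bounded below, then $\zeta-T$ has the same property for every $\zeta\in\T$.
\end{lemma}

\begin{proof}
In the hyperbolic case, $T$ is similar to $e^{it}T$ by \eqref{comm}. In the elliptic case, let $a$ be the fixed point and $\eta=\varphi'(a)$. The subspace $\phi_aX=\{f\in X:f(a)=0\}$ is invariant, and the restriction of $T$ to it is similar to $\eta T$. If $\zeta-T$ is bounded below, then so is its restriction. If $\zeta-T$ is surjective, then $\zeta\ne\psi(a)/\lambda$. Hence $(\zeta-T)f\in\phi_aX$ implies $f\in\phi_aX$, and the restriction is surjective.

Thus the set of $\zeta\in\T$ for which $\zeta-T$ has the given property is open, nonempty and stable under multiplication by $\bar\eta$. As $\eta$ is not a root of unity, this set is $\T$.
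\end{proof}

\begin{remark}\label{finite}
If $\varphi$ has finite order $n$, the same argument shows that $\sigma_{su}$ and $\sigma_{ap}$ are invariant under the $n$-th roots of unity. By the spectral mapping theorem, they consist of all $n$-th roots of the corresponding spectra of the multiplication operator $\W^n$.
\end{remark}

\subsection{Necessary Conditions for Surjectivity}
The following proposition is valid for all three types of automorphisms.

\begin{proposition}\label{nec}
Suppose that $\zeta-T$ is surjective for every $\zeta\in\T$. Then {\rm(S)} holds. Moreover, $\Omega$ is bounded if $X=H^p$, and $D^+<\beta$ if $X=A^p_\alpha$. If in addition $r_-\le|\lambda|\le r_+$, then $\varphi$ is not elliptic and $T$ has an eigenvalue in $\T$.
\end{proposition}

\begin{proof}
The operators $\zeta-T^*$ are bounded below, uniformly in $\zeta$ by compactness. Apply \eqref{expand} to $T^*$ and $\delta_z$. Then \eqref{delta} and \eqref{arith} give (S).

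The hypothesis passes to $T^N$, and the remaining conclusions pass back from $T^N$ to $T$. So we may assume \eqref{step}. In cases (a) and (b) of Lemma \ref{three}, with $G=\D$, every $V_n$ is harmonic and $|\lambda|\notin[r_-,r_+]$, so there is nothing to prove. Assume (c). Then $\varphi$ is not elliptic, because all the $g_j$ agree at a fixed point.

By \eqref{apriori} for $T^*$, duality and \eqref{conj}, $F$ maps $\ell^1(\Z,X)$ onto itself. Suppose that $X=A^p_\alpha$ and $v\in\ell^1(\Z,X_\epsilon)$. Solve $Fx=\Pi_0v$ with $\|x\|\le C\|v\|$. Lemma \ref{proj} gives $\|F\Pi_\epsilon x-v\|\le C|\epsilon|\,\|v\|$. By iteration, $F$ maps $\ell^1(\Z,X_\epsilon)$ onto itself for small $|\epsilon|$. Taking $\epsilon<0$, we see that $F$ is surjective on $\ell^1(\Z,X')$ for a Bergman space $X'\subset X$ with parameter $\beta'<\beta$. If $X=H^p$, put $X'=X$ and $\beta'=0$.

Fix $z\in\D$. Replacing each $g_j$ by $g_j\circ\phi_z$ conjugates $F$ by an isometry, so we may assume that $z=0$ without changing any constant. Let $k$ be the largest index with $|g_k(0)|\ge1$. Define numbers $c_j$, $j\in\Z$, by $c_k=1$ and $c_j=g_j(0)c_{j-1}$. By \eqref{step}, $\max|c_j|=1$ and $\sum|c_j|\le5$.

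Regard $c$ as a sequence of constant functions. Then $(Fc)(\zeta)=\zeta v(\zeta)$, where $\sum\|v_j\|_\infty\le C$. Solve $Fx'=v$ with controlled norm, and put $x(\zeta)=c-\zeta x'(\zeta)$. Then
$$Fx=0,\qquad x(0)=c,\qquad\sum_j\|x_j\|_{X'}\le C.$$
For $n\ge|k|$, the function
$$u_n=\max_{|j|\le n}\log|x_j|=\log|x_{-n}|+\sum_{j=1-n}^n\log^+|g_j|$$
vanishes at $0$, and $u_n-V_n$ is subharmonic. For $f\in X'$ we have $\M_r|f|(0)\le Ce^{\beta'L(r)}\|f\|_{X'}$. Jensen's inequality therefore yields
$$(\M_rV_n-V_n)(0)\le\M_ru_n(0)\le\log\sum_j\M_r|x_j|(0)\le\beta'L(r)+C.$$
The left side increases with $n$ by \eqref{Vsum}. Thus $\Omega\le\beta'L+C$, which proves the assertions on $\Omega$ and $D^+$.

Finally, we have found a nonzero $x\in\ell^1(\Z,X)$ with $Fx=0$. The Fourier series $\sum_j\zeta^{-j}U^jx_j$ is nonzero for some $\zeta\in\T$. By \eqref{conj}, its sum is an eigenvector of $T$ with eigenvalue $\zeta$.
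\end{proof}

\section{Parabolic Automorphisms}

\subsection{The Half-Plane Model}
Lemma \ref{circ} fails for parabolic maps, as Example \ref{ex2} will show, so a different argument is needed. The map $f\mapsto((\Phi^{-1})')^\gamma f\circ\Phi^{-1}$ identifies $X$, up to a constant factor in the norm, with the corresponding space on $\HH$. There $y=\operatorname{Im}z$, $Uf(z)=f(z\pm1)$, and we may take $\delta_z(f)$ to be a fixed multiple of $y^\gamma f(z)$. We write the proofs for the sign $+$. For the other sign, exchange left and right.

For $t\ge0$ put $E_t(z)=e^{itz}$. These functions are inner and satisfy \eqref{comm}. The function $E=E_{2\pi}$ maps $\HH$ onto $\D\setminus\{0\}$, and its fibres are again the orbits.

We shall use Iversen's theorem \cite[Chapter 5]{CL} in the following form. If a bounded analytic function on a half-plane is continuous up to the boundary line, then every boundary point of its cluster set at $\infty$ is a cluster value at $\infty$ along that line.

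\begin{proposition}\label{para}
Let $\varphi$ be parabolic. Suppose that the range of $I-T$ has finite codimension and contains $E^mX$ for some integer $m\ge0$. Then $|\lambda|\notin[r_-,r_+]$.
\end{proposition}

\begin{proof}
Regard $g=w/\lambda$ as a function on $\HH$. For any function $h$ on $\HH$ write $h_{(N)}(z)=h(z)\cdots h(z+N-1)$. Let $G_Y=\{0<y\le Y\}$.

\emph{Step 1: $|g-1|$ is bounded below on some half-plane $y\ge Y_0$.} Otherwise $g(z_n)\to1$ for a sequence with $y(z_n)\to\infty$. Cauchy's estimates give $\|\delta_{z+1}-\delta_z\|\le C/y$, so $(I-T^*)\delta_{z_n}\to0$. As $I-T^*$ has closed range and finite-dimensional kernel, a subsequence of $\delta_{z_n}$ converges in norm. This is impossible, because these unit vectors tend weak-$*$ to zero.

\emph{Step 2: for every $Y>0$ there is $N=N_Y$ such that}
\begin{equation}\label{strip}
|g_{(N)}(z)|\le\tfrac12\quad\text{or}\quad|g_{(N)}(z+N)|\ge2\qquad(z\in G_Y).
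\end{equation}
Given $f\in X$ and $0\le t\le2\pi$, write $E^mE_{2\pi-t}f=(I-T)h$ with $\|h\|\le C\|f\|$. By \eqref{comm}, $(e^{it}-T)E_th=e^{it}E^{m+1}f$. Hence
$$\|(M_E^*)^{m+1}\xi\|\le C\|(\zeta-T^*)\xi\|\qquad(\xi\in X^*,\ \zeta\in\T).$$
The closed span $Z_z$ of $\{\delta_{z+n}:n\in\Z\}$ is invariant under $T^*$. On it $M_E^*$ is the scalar $E(z)$, and $|E(z)|\ge e^{-2\pi Y}$ for $z\in G_Y$. So Lemma \ref{abstract} applies to the $\ell^1$-direct sum of the operators $T^*|Z_z$, $z\in G_Y$. Now \eqref{delta} and \eqref{arith} give \eqref{strip}.

\emph{Step 3.} Let $\mathcal H$ be the set of locally uniform limits of real translates of $g$, and put $K=N_1$. Every $h\in\mathcal H$ satisfies \eqref{strip}. We claim that if $|h_{(K)}|\le\frac12$ on $G_1$, or $|h_{(K)}|\ge2$ on $G_1$, then the same inequality holds on $\HH$.

The first case is the maximum principle. In the second case, let $Y\ge1$ and $N=N_Y$, and apply Lemma \ref{three} to the functions $h_{(N)}(z-jN)$ on $G_Y$. Cases (a) and (c) would give $|h_{(NK)}|<1$ somewhere in $G_1$, which is false. So $|h_{(N)}|\ge2$ on $G_Y$. As $Y$ is arbitrary, $h$ has no zeros. Since $|h|$ is bounded below on $G_1$, the Herglotz representation gives $\log|h|=u-cy$, with $u$ bounded and harmonic and $c\ge0$. If $c>0$, then $|h|<1$ on a high line $y=Y$, contrary to $|h_{(N_Y)}|\ge2$. Hence $\log|h_{(K)}|$ is bounded, and the minimum principle proves the claim.

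\emph{Step 4.} Apply Lemma \ref{three} to $g_{(K)}(z-jK)$ on $G_1$. In cases (a) and (b), Step 3 gives $|\lambda|>r_+$ and $|\lambda|<r_-$ respectively. It remains to exclude (c).

In that case, by equicontinuity and Step 3, every limit $h$ of translates $g(\cdot+s_n)$ satisfies $|h_{(K)}|\ge2$ on $\HH$ if $s_n\to+\infty$, and $|h_{(K)}|\le\frac12$ on $\HH$ if $s_n\to-\infty$. Also $|h_{(K)}-h^K|\le C/y$, uniformly for $h\in\mathcal H$. So for a large $Y\ge Y_0$,
\begin{equation}\label{ends}
\limsup_{s\to-\infty}|g(s+iY)|<1<\liminf_{s\to+\infty}|g(s+iY)|.
\end{equation}
The cluster set of $g$ at $\infty$ relative to $\{y>Y\}$ is connected, so it meets $\T$. By Step 1 it omits $1$. Therefore it has a boundary point on $\T$. By Iversen's theorem this contradicts \eqref{ends}.
\end{proof}

\subsection{The Spectrum}
We can now combine the three types of automorphisms.

\begin{theorem}\label{spec}
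Suppose that $\W-\lambda$ is surjective on $X$. Then {\rm(S)} holds, $\Omega$ is bounded if $X=H^p$, and $D^+<\beta$ if $X=A^p_\alpha$. If also $r_-\le|\lambda|\le r_+$, then $\varphi$ is hyperbolic and $\W-\lambda$ has infinite-dimensional kernel.

Consequently $\sigma(\W)=\{\lambda\in\mathbb C:r_-\le|\lambda|\le r_+\}$, and this set equals $\sigma_{su}$ if $\varphi$ is elliptic or parabolic.
\end{theorem}

\begin{proof}
By Lemma \ref{circ}, or by Proposition \ref{para} with $m=0$, the hypothesis of Proposition \ref{nec} holds. This gives the first assertion. If $r_-\le|\lambda|\le r_+$, the two propositions show that $\varphi$ is hyperbolic and that $T$ has an eigenvalue in $\T$. By \eqref{comm} there is $f\ne0$ with $Tf=f$, and then $T$ fixes all the functions $E^nf$. The last assertion follows for $\lambda\ne0$. Finally, $\W$ is injective, and it is surjective exactly when $1/w\in H^\infty$, that is, when $r_->0$.
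\end{proof}

\section{Hardy Spaces}

\subsection{Surjectivity}
Carleson's corona theorem \cite[Chapter VIII]{Gar} states that if $f_1,f_2\in H^\infty$ satisfy $0<\delta\le\max(|f_1|,|f_2|)\le1$ on $\D$, then $c_1f_1+c_2f_2=1$ for some $c_1,c_2\in H^\infty$ whose norms are bounded in terms of $\delta$.

\begin{theorem}\label{Hsur}
On $H^p$, the operator $\W-\lambda$ is surjective if and only if {\rm(S)} holds and $\Omega$ is bounded. In that case it has a bounded right inverse.
\end{theorem}

\begin{proof}
Necessity is part of Theorem \ref{spec}. For sufficiency we may assume that \eqref{step} holds and $\Omega\le K$. Using \eqref{Vsum}, letting $r\to1$ and composing with iterates of $\varphi$, we get
$$\sum_{j\in\Z}\big(P[\log^+|g_j|]-\log^+|g_j|\big)\le K\quad\text{on }\D.$$
Let $e_j$ be an outer function with $\log|e_j|=-P[\log^+|g_j|]$, and let $d_j=g_je_j$. Then $|d_j|,|e_j|\le1$ and $\prod_j\max(|d_j|,|e_j|)\ge e^{-K}$. Also $|d_je_j|\le\min(|g_j|,1/|g_j|)$. At each point, this is at most $\frac12$ for all but at most one $j$.

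Put $G_1=e_1\cdots e_n$ and $G_2=d_0d_{-1}\cdots d_{1-n}$. Where $|g_0|\ge1$ we have $|d_j|\ge|e_j|$ for all $j\le0$, so $|G_2|\ge e^{-K}$. Elsewhere $|e_j|\ge|d_j|$ for all $j\ge1$, so $|G_1|\ge e^{-K}$. The corona theorem gives
$$c_1G_1^2+c_2G_2^2=1,\qquad\|c_i\|_\infty\le C,$$
with $C$ independent of $n$. The products $Q_1=\prod_{j=1}^nd_je_j$ and $Q_2=\prod_{j=1-n}^0d_je_j$ are bounded by $2^{1-n}$, and
$$b_nG_1^2=Q_1,\qquad G_2^2=g_0\cdots g_{1-n}Q_2.$$
Let $R_1=M_{c_1G_1^2}$ and $R_2=U^{-n}M_{c_2Q_2}$. By \eqref{powers}, $R_1+T^nR_2=I$ and $\|T^nR_1\|+\|R_2\|\le C2^{-n}$. Therefore
$$(I-T^n)(R_1-R_2)=I-T^nR_1-R_2$$
is invertible for large $n$, and $I-T$ is right invertible.
\end{proof}

\subsection{The Approximate Point Spectrum}

\begin{theorem}\label{Hap}
On $H^p$, the operator $\W-\lambda$ is bounded below if and only if {\rm(B)} holds.
\end{theorem}

\begin{proof}
Suppose that $I-T$ is bounded below. Then so is $\zeta-T$ for all $\zeta\in\T$. This follows from Lemma \ref{circ} or, in the parabolic case, from \eqref{comm}, since $M_{E_t}$ is an isometry. By \eqref{expand},
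$$4\|b_Nf\|\le\|f\|+\|b_{2N}f\|\qquad(f\in H^p).$$
Take outer functions whose moduli approximate the indicator of a set on which $|b_N|$ and $|b_{2N}|$ are nearly constant. We obtain $4|b_N|\le1+|b_{2N}|$ almost everywhere. Composing with $\varphi_{2N}$ and using \eqref{arith} gives (B).

Conversely, we may assume (B) with $N=1$. Then $|g_j|\le\frac12$ or $|g_{j+1}|\ge2$, almost everywhere and for all $j$. So at almost every point either $|g_1|,|g_2|\le\frac12$ or $|g_3|,|g_4|\ge2$. It follows that $4|b_2|\le1+|b_4|$, and hence $4\|T^2f\|\le\|f\|+\|T^4f\|$. No sequence of unit vectors with $(I-T)f_i\to0$ can satisfy this inequality.
\end{proof}

\section{Weighted Bergman Spaces}

In this section $X=A^p_\alpha$. The operators $\M_r$ commute with composition by automorphisms, and they are symmetric with respect to the invariant measure $d\tau=dA/(\pi\rho^2)$. Also $\M_rL=L+L(r)$.

\subsection{Surjectivity}
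The corona theorem is replaced here by a weighted $\bar\partial$-estimate. The estimate is essentially that of Ortega-Cerd\`a \cite{OC} and Luecking \cite{Lue}. We include a proof, following Luecking's method, because we need linearity and uniform constants.

\begin{lemma}\label{dbar}
Let $0<\beta'<\beta$ and $0<r<1$. Let $V$ be bounded, continuous and subharmonic on $\D$, with $\M_rV-V\le\beta'L(r)$. Then there is a linear map $\omega\mapsto u$, defined whenever $\rho\,\omega\in L^p(dA_\alpha)$, such that
$$\bar\partial u=\omega,\qquad\|ue^V\|\le C\|\rho\,\omega e^V\|.$$
The constant depends only on $p,\alpha,\beta'$ and $r$.
\end{lemma}

\begin{proof}
Let $\tilde\Delta=\rho^2\partial\bar\partial$ and
$$\mathcal Gv(z)=\frac1{L(r)}\int_\D v(\phi_z(\zeta))\log^+\frac{r^2}{|\zeta|^2}\,d\tau(\zeta).$$
This is an average of the means $\M_sv(z)$, $s<r$. So $W=\mathcal GV$ satisfies $V\le W\le V+\beta'L(r)$. For test functions, Green's formula gives $\mathcal G\tilde\Delta v=(\M_rv-v)/L(r)$. By symmetry, $\tilde\Delta W=m$ as distributions, where $m=(\M_rV-V)/L(r)$ is continuous and $0\le m\le\beta'$. Put
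$$W_1(z)=\int_\D\Big(\log|\phi_a(z)|^2+\rho(\phi_a(z))+\frac{|z|^2\rho(a)^2}{|1-\bar az|^2}\Big)m(a)\,d\tau(a).$$
The sum of the first two terms in the bracket is negative and has $\tau$-integral $-1$. The third term has $\tau$-integral $L(z)$. Thus $-\beta'\le W_1\le\beta'L$. The last two terms add up to $\rho(a)(1-|az|^2)/|1-\bar az|^2$, which is harmonic in $z$. Hence $\tilde\Delta W_1=m$, and $W-W_1=\operatorname{Re}H$ with $H$ analytic.

The function $s=e^{H(0)-H}$ satisfies $s(0)=1$ and $|s|e^{V-V(0)}\le C\rho^{-\beta'}$. Apply this construction to $V\circ\phi_a$ and compose with $\phi_a$. We obtain analytic functions $s_a$, depending continuously on $a$, such that
$$s_a(a)=1,\qquad|s_a(z)|e^{V(z)-V(a)}\le C\rho(\phi_a(z))^{-\beta'}.$$
Now define
$$u(z)=\frac1\pi\int_\D\frac{s_a(z)\,\omega(a)}{z-a}\Big(\frac{\rho(a)}{1-\bar az}\Big)^{2\beta}dA(a).$$
The map $\rho\,\omega e^V\mapsto ue^V$ is dominated by a multiple of the kernel \eqref{FR}, with $\mu=-\beta'$ and $\nu=2\beta-\beta'-1$. This proves the estimate. The equation $\bar\partial u=\omega$ holds for smooth compactly supported $\omega$ by Cauchy's formula, and in general by density.
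\end{proof}

\begin{theorem}\label{Bsur}
On $A^p_\alpha$, the operator $\W-\lambda$ is surjective if and only if {\rm(S)} holds and $D^+<(\alpha+1)/p$. In that case it has a bounded right inverse.
\end{theorem}

\begin{proof}
Necessity is part of Theorem \ref{spec}. For sufficiency we may assume \eqref{step}. Since $D^+<\beta$, Lemma \ref{dbar} applies to all the $V_n$ with one constant. All constants below are independent of $n$.

Choose a smooth function $\chi:\mathbb C\to[0,1]$ that equals $1$ for $|\zeta|\le1$ and $0$ for $|\zeta|\ge\frac32$. For $0\le j\le n$ and $1\le i\le n$ put
$$R_{ji}=\chi(g_i)\,g_{i+1}\cdots g_j\quad(j\ge i),\qquad R_{ji}=\frac{\chi(g_i)-1}{g_{j+1}\cdots g_i}\quad(j<i).$$
Here an empty product is $1$, and the quotient is $0$ where $|g_i|\le1$. By \eqref{step} and the bound $\rho|g_i'|\le C$, these functions are smooth and satisfy
$$|R_{ji}|+\rho|\bar\partial R_{ji}|\le C2^{-|i-j|}.$$
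Moreover, $R_{ji}-g_jR_{j-1,i}$ equals $1$ if $j=i$ and $0$ otherwise.

Given $f\in X$, let $v_j=\sum_iR_{ji}U^{-i}f$. Then
$$v_j-g_jv_{j-1}=U^{-j}f\quad(1\le j\le n),\qquad\|v_j\|+\|\rho\,\bar\partial v_j\|\le C\|f\|.$$
The first identity shows that $\bar\partial v_j=b_j\omega$, where $\omega=\bar\partial v_0$. Hence
$$\|\rho\,\omega e^{V_n}\|^p\le\sum_{j=0}^n\|\rho\,\bar\partial v_j\|^p\le Cn\|f\|^p.$$
Let $u$ be given by Lemma \ref{dbar}. The functions $x_j=v_j-b_ju$ are analytic, and \eqref{Vsum} gives $\sum\|x_j\|^p\le Cn\|f\|^p$. So the functions $h_j=U^jx_j$ depend linearly on $f$ and satisfy
$$h_j-Th_{j-1}=f\quad(1\le j\le n),\qquad\sum_{j=0}^n\|h_j\|\le Cn\|f\|.$$

Take $t_j$ proportional to $j(n+1-j)$ for $0\le j\le n+1$, with $\sum t_j=1$. Then $|t_{j+1}-t_j|\le C/n^2$. The bounded operator $Rf=\sum_{j=0}^nt_jh_j$ satisfies
$$(I-T)Rf-f=T\sum_{j=0}^n(t_{j+1}-t_j)h_j.$$
The right side has norm at most $C\|f\|/n$. Thus $(I-T)R$ is invertible for large $n$.
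\end{proof}

\subsection{The Approximate Point Spectrum}
We need an inequality for geometric means. It will be iterated, so it is important that it contains no additional constant.

\begin{lemma}\label{geo}
For every locally bounded Borel function $G\ge0$ on $\D$,
$$\|\exp(\M_r\log G)\|\le e^{\beta L(r)}\|G\|.$$
\end{lemma}

\begin{proof}
Let $k=\rho^{\alpha+1}|1-z|^2$ and $h=\rho/|1-z|^2$, so that $dA_\alpha=(\alpha+1)kh\,d\tau$. We have $\M_r\log k=\log k-p\beta L(r)$. By Jensen's inequality,
$$k\exp(p\,\M_r\log G)\le e^{p\beta L(r)}\M_r(kG^p).$$
Integrate against $h\,d\tau$. Since $\M_r$ is symmetric and $h$ is harmonic, we have $\int h\,\M_r(kG^p)\,d\tau=\int hkG^p\,d\tau$, and the lemma follows.
\end{proof}

\begin{remark}\label{mult}
If $h\in H^\infty\setminus\{0\}$ and $f$ is analytic, subharmonicity gives
\begin{equation}\label{divide}
\log|f|\le\M_{1/2}\log|hf|-\M_{1/2}\log|h|.
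\end{equation}
If $\M_{1/2}\log|h|(z_n)\to-\infty$, then $h\circ\phi_{z_n}\to0$ on $|\zeta|<\frac12$, and hence locally uniformly. With Lemma \ref{geo}, this gives a form of a classical fact: $M_h$ is bounded below on $A^p_\alpha$ exactly when $\M_{1/2}\log|h|$ is bounded below. On $H^p$ the condition is $\operatorname{ess\,inf}_\T|h|>0$. Taking $h=w$ settles the case $\lambda=0$.
\end{remark}

\begin{theorem}\label{Bap}
On $A^p_\alpha$, the operator $\W-\lambda$ is bounded below if and only if $D^->(\alpha+1)/p$ and $\lambda\notin\Lambda$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $I-T$ be bounded below. Suppose that $\lambda\in\Lambda$. In the half-plane model, $w(s_n+y_nz)\to\lambda$ locally uniformly for some real $s_n$ and some $y_n\to\infty$. For a fixed $f\ne0$, the functions $f_n(z)=y_n^{-\gamma}f((z-s_n)/y_n)$ have constant norm, and
$$\|(\W-\lambda)f_n\|=\|w(s_n+y_n\,\cdot)f(\cdot+1/y_n)-\lambda f\|\to0.$$
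This contradiction shows that $\lambda\notin\Lambda$.

Put $q(f)=\|1_{\{y>1\}}f\|$ if $\varphi$ is parabolic, and $q=0$ otherwise. Then $T$ and $q$ satisfy the hypothesis of Lemma \ref{abstract}. For non-parabolic $\varphi$ this is Lemma \ref{circ}. For parabolic $\varphi$ and $0\le t\le2\pi$, it follows from
$$e^{-2\pi}(\|f\|-q(f))\le\|E_tf\|\le C\|(I-T)E_tf\|\le C\|(e^{-it}-T)f\|.$$
Since $q\circ U=q$, \eqref{conj} and \eqref{apriori} give
\begin{equation}\label{lower}
\sup_j\|x_j\|\le C\sup_j\big(\|(Fx)_j\|+q(x_j)\big)
\end{equation}
for bounded sequences in $X$. By Lemma \ref{proj}, applying this to $\Pi_0x$ extends it to bounded sequences $x$ in $X_\epsilon$, for small $\epsilon>0$. So \eqref{lower} holds in a Bergman space $X'$ with parameter $\beta'>\beta$. For the rest of this part, norms and $q$ refer to $X'$.

Fix $r\ge\frac12$, let $m=\lceil e^{L(r)}\rceil$, and choose $n\ge m^{\beta'}$. Given $z\in\D$, let $H$ be analytic in $|\zeta|<r$, with real part equal to the Poisson integral of $V_{2n}\circ\phi_z$ for that disk. The functions
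$$f_j=e^{-H}\,b_j\circ\phi_z\qquad(0\le j\le2n)$$
are bounded by $1$ there. They satisfy $f_j=(g_j\circ\phi_z)f_{j-1}$ and
$$-\log|f_n(0)|=(\M_rV_{2n}-\log|b_n|)(z).$$

Let $Q_j$ be the sum of the first $m$ terms of the Taylor series of $f_j$. The Dirichlet kernel estimate gives $|Q_j|\le C\log m$ for $|\zeta|\le r$. Since $r^{-m}\le C$, a bound of the same form holds on $\D$. The function $Q_j-(g_j\circ\phi_z)Q_{j-1}$ vanishes to order at least $m$ at $0$. By Schwarz's lemma its modulus is at most $C|\zeta|^m\log m$, so its norm is at most $Cm^{-\beta'}\log m$.

Let $k_z=(\phi_z')^{\beta'+1/p}$. Apply \eqref{lower} to
$$x_j=(1-|j-n|/n)\,k_z\cdot Q_j\circ\phi_z\quad(0\le j\le2n),$$
with $x_j=0$ for all other $j$. We get
$$|f_n(0)|\le\|x_n\|\le C\big(m^{-\beta'}+n^{-1}+q(k_z)\big)\log m,$$
where $C$ is independent of $r$, $n$ and $z$. In the parabolic case $q(k_z)\to0$ as $y(z)\to0$, because the hyperbolic distance from $z$ to $\{y>1\}$ tends to infinity. In all cases, taking logarithms and letting $r\to1$ gives $D^-\ge\beta'>\beta$.

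\emph{Sufficiency.} Choose $r$, $n$ and $c>0$ such that
$$\log|b_n|\le\M_rV_{2n}-\beta L(r)-c$$
on $\D$ or, in the parabolic case, on a set $\{y<\epsilon\}$. Let $f\in X$, $f\ne0$, and $i\ge0$. Compose this inequality with $\varphi_{-i}$ and add $\log|b_if|\le\M_r\log|b_if|$. Since $b_i\cdot b_j\circ\varphi_{-i}=b_{i+j}$, we obtain, on the same set,
$$\log|b_{i+n}f|\le\M_r\Big(\max_{0\le j\le2n}\log|b_{i+j}f|\Big)-\beta L(r)-c.$$
Fix an integer $K$ with $e^{-cK}(2Kn+1)\le\frac12$, and put
$$G_k=\max_{|j-Kn|\le kn}|b_jf|\qquad(0\le k\le K).$$
Then $\log G_k\le\M_r\log G_{k+1}-\beta L(r)-c$ for $k<K$. If $\varphi$ is not parabolic, Lemma \ref{geo} gives $\|G_k\|\le e^{-c}\|G_{k+1}\|$. If $\varphi$ is parabolic, it gives
$$\|1_{\{y<t\}}G_k\|\le e^{-c}\|1_{\{y<\kappa t\}}G_{k+1}\|\qquad(t\le\epsilon),$$
where $\kappa=(1+r)/(1-r)$. Let $S=\D$ in the first case. In the second, let $S=\{y<2s\}$ with $2s=\epsilon\kappa^{-K}$. Iterating, we find
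$$\|1_ST^{Kn}f\|\le e^{-cK}\sum_{j=0}^{2Kn}\|T^jf\|.$$
So every sequence of unit vectors with $(I-T)f_i\to0$ satisfies
\begin{equation}\label{half}
\limsup_{i\to\infty}\|1_Sf_i\|\le\tfrac12.
\end{equation}
If $\varphi$ is not parabolic, there can be no such sequence, and the proof is complete.

Suppose that $\varphi$ is parabolic and that $(f_i)$ is such a sequence. We work on $\HH$. As $\lambda\notin\Lambda$, Remark \ref{mult} shows that $\M_{1/2}\log|w-\lambda|$ is bounded below for large $y$. By \eqref{divide} and Lemma \ref{geo}, for all large $t$,
$$\|1_{\{y>t\}}f\|\le C\|1_{\{y>t/3\}}(w-\lambda)f\|\le C\|(I-T)f\|+C\|f\|/t.$$
The second inequality uses $\|y(Uf-f)\|\le\|yf'\|\le C\|f\|$. Hence there is $t$ such that $\|1_{\{y\le t\}}f_i\|\ge\frac12$ for large $i$. The integral of $|f_i|^p$ over a horizontal line decreases with the height of the line. So $\|1_{\{y<s\}}f_i\|\ge c_0>0$ for large $i$. It follows that
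$$\|E^kf_i\|\ge c_0e^{-2\pi ks},\qquad\|1_{\{y\ge2s\}}E^kf_i\|\le e^{-4\pi ks}.$$
Fix $k$ so large that the second bound is at most a quarter of the first. Since $M_E$ commutes with $T$, the unit vectors $\tilde f_i=E^kf_i/\|E^kf_i\|$ satisfy $(I-T)\tilde f_i\to0$. But $\|1_S\tilde f_i\|\ge\frac34$ for large $i$, contrary to \eqref{half}.
\end{proof}

\section{Consequences \& Examples}

\subsection{Semi-Fredholm Spectra}
An operator is semi-Fredholm if its range is closed and its kernel or cokernel has finite dimension.

\begin{theorem}\label{semi}
The operator $\W-\lambda$ is semi-Fredholm on $X$ if and only if it is bounded below or surjective. If $X=H^p$, or if $\varphi$ is elliptic, this is also equivalent to its having closed range.
\end{theorem}

\begin{proof}
We only need to consider the case where $I-T$ has closed range and $Tf=f$ for some $f\ne0$.

Let $\varphi$ be elliptic with fixed point $a$. An eigenvector of $T$ with a zero of order $n\ge0$ at $a$ has eigenvalue $\psi(a)\varphi'(a)^n/\lambda$. So there are only countably many eigenvalues, and the nonzero ones are simple. Thus $I-T$ is semi-Fredholm. Since this is an open condition, $\zeta-T$ is bounded below for some $\zeta\in\T$ near $1$. This contradicts Lemma \ref{circ}.

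Now let $\varphi$ be non-elliptic, with attracting fixed point $a\in\T$. Put
$$\mathcal N=\{h\in X:T^nh\to0\}=\{h\in X:\|b_nh\|\to0\}.$$
Every element of $\mathcal Y=\ker(I-T^*)$ annihilates $\mathcal N$. Clearly $H^\infty\mathcal N\subset\mathcal N$. Also $\mathcal N\ne\{0\}$, since $T^n((z-a)f)=(\varphi_n-a)f\to0$. If $X=H^p$, then $\mathcal N$ contains the outer factors of its elements, so it is dense by Beurling's theorem. Hence $\mathcal Y=\{0\}$ and $I-T$ is surjective.

Let $X=A^p_\alpha$, and assume that $I-T$ is semi-Fredholm. Its kernel contains all the functions $E^nf$, so $\mathcal Y$ must have finite dimension. The operator $M_E^*$ leaves $\mathcal Y$ invariant, and an eigenvector in $\mathcal Y$ with eigenvalue $c$ annihilates $\mathcal N+(E-c)X$. We claim that this subspace is dense, unless $\varphi$ is parabolic and $c=0$.

If $c\notin\overline{E(\D)}$, the claim is clear. If $c\ne0$ is a boundary point of $E(\D)$, let $c_n\to c$ radially from outside. Then $(E-c)/(E-c_n)\to1$ boundedly, so $(E-c)X$ is dense.

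If $c\in E(\D)$, the zeros of $E-c$ are simple and form one orbit $O$. The function $\M_{1/2}\log|E-c|$ is continuous and $\varphi$-invariant, and it dominates $\log|E-c|$. It is therefore bounded below, because $\{|E-c|\le\delta\}$ is compact modulo $\varphi$ for small $\delta$. By \eqref{divide} and Lemma \ref{geo}, $(E-c)X$ consists of all functions in $X$ that vanish on $O$. Next, $\mathcal N$ has no common zero: a zero $z_0$ can be divided out, because $M_{z-z_0}$ is bounded below. Multiplying by Blaschke products, we see that every finitely supported function on $O$ is the restriction of an element of $\mathcal N$. So $\mathcal N+(E-c)X$ contains all functions in $X$ that vanish at all but finitely many points of $O$. These are dense, as one sees by multiplying by tails of the Blaschke product of $O$. The claim is proved.

If $\varphi$ is hyperbolic, it follows that $\mathcal Y=\{0\}$, so $I-T$ is surjective. If $\varphi$ is parabolic, $M_E^*$ is nilpotent on $\mathcal Y$, so the range of $I-T$ contains some $E^mX$. By Proposition \ref{para}, $I-T$ is then invertible, contrary to $Tf=f$.
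\end{proof}

\subsection{Two Classes of Weights}
For invertible weights the density conditions hold automatically. This replaces the sufficient condition of \cite{AGO} by a characterization.

\begin{corollary}
If $1/\psi\in H^\infty$, then $\W-\lambda$ is surjective on $X$ if and only if {\rm(S)} holds.
\end{corollary}

\begin{proof}
It suffices to show that $\Omega$ is bounded under \eqref{step}, in case (c) of Lemma \ref{three}. The functions $u_j=\log|g_j|$ are harmonic, with $|u_j|\le K$ for some $K>1$. Let $\omega_j$ be the harmonic measure of $\{\zeta\in\T:u_j(\zeta)>0\}$, and let $\theta=1-(\log2)/K$. We claim that, for $i\ge0$,
$$\omega_j(z)\le\theta^i\quad\text{whenever }u_{j-i}(z)\le0.$$

This is trivial for $i=0$. Assume it for $i$. Let $v=(\omega_j-\theta^i(1+u_{j-i}/K))^+$ on $\{u_{j-i}<0\}$, and $v=0$ elsewhere. Then $v$ is bounded, continuous and subharmonic. Its radial limits vanish almost everywhere, because on $\T$ the inequality $u_{j-i}\le0$ implies $u_j\le0$. Thus $v=0$. If $u_{j-i-1}(z)\le0$, then $u_{j-i}(z)\le-\log2$, and so $\omega_j(z)\le\theta^{i+1}$. This proves the claim.

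Since $\M_ru_j^+\le K\omega_j$, the sum of $(\M_ru_j^+-u_j^+)(z)$ over those $j$ with $u_j(z)\le0$ is at most $K/(1-\theta)$. For the other $j$ the summand equals $\M_ru_j^-(z)$, and the same argument applies to the sequence $(-u_{-j})$. By \eqref{Vsum}, $\Omega\le2K/(1-\theta)$.
\end{proof}

For the weights considered by Gao and Zhou, we can say exactly where in their disk surjectivity holds.

\begin{corollary}
Let $\varphi$ be hyperbolic, with attracting fixed point $a$ and repelling fixed point $b$. Let $\psi$ be continuous at $a$ and $b$, and let $\lambda\in\sigma(\W)$. Then $\W-\lambda$ is surjective on $X$ if and only if $|w(b)|<|\lambda|<|w(a)|$.
\end{corollary}

\begin{proof}
Surjectivity gives (S), and case (c) of Lemma \ref{three} for $T^N$. This forces the stated inequalities.

Conversely, assume them. Choose $c>1$ and neighbourhoods $O_a,O_b$ of $a,b$ such that $\varphi(O_a)\subset O_a$, $|g_0|\ge c$ on $O_a$, and $|g_0|\le1/c$ on $O_b$. The number of points of an orbit outside $O_a\cup O_b$ is uniformly bounded. So for large $N$ the second inequality in (S) holds at $z$ if $\varphi_N(z)\in O_a$, and the first holds otherwise.

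Pass to $T^N$, and put $u=P[\log^+|g_0|]-\log^+|g_0|$. This function is bounded. Near $a$ and $b$ it is harmonic with zero boundary values, so $u\le C\rho$ there by reflection. Since $\sum_j\rho\circ\varphi_j$ is bounded on $\D$, so is $\sum_ju\circ\varphi_j$. Hence $\Omega$ is bounded, and Theorems \ref{Hsur} and \ref{Bsur} apply.
\end{proof}

\subsection{Examples}
Both examples are written on $\HH$. In each of them $w$ is a nonconstant inner function, so the spectrum is $\overline\D$ on every $X$. The first shows that the density conditions cannot be omitted.

\begin{example}\label{ex1}
Let $\varphi(z)=z/2$ and $w(z)=e^{iz}$. Let $|\lambda|=2^{-s}$ with $s>0$. Condition (B) is clear, and (S) holds because $|w_{(N)}\circ\varphi_N|=|w_{(N)}|^{2^{-N}}$. Put $t=\log(1/y)$. From $\log|b_j|=js\log2-(2^{j+1}-2)y$ we get
$$V_n=s\min(t^+,n\log2)+O(1),$$
uniformly in $n$. We have $\M_rt=t+L(r)$. Also $(t(z)-t)^+\le y/y(z)$, so the mean $\M_r$ of $(t(z)-t)^+$ at $z$ is at most $1$. Hence $\M_rV_n-V_n\le sL(r)+O(1)$. Equality holds if $0\le t\le n\log2$ on the whole circle of integration. Thus $D^+=s$.

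To find $D^-$, write
$$\M_rV_{2n}-\log|b_n|=(\M_rV_{2n}-V_{2n})+(V_{2n}-\log|b_n|).$$
Both terms are nonnegative. For fixed $r$ and large $n$, the first is $sL(r)+O(1)$ on the set $|t-n\log2|\le n/2$. The second is $O(1)$ at $t=n\log2$, and off that set it tends to infinity uniformly as $n\to\infty$. So $D^-=s$ as well. Therefore, on $A^p_\alpha$,
\begin{align*}
\sigma_{su}&=\{|\lambda|\le2^{-(\alpha+1)/p}\}\cup\T,\\
\sigma_{ap}&=\{0\}\cup\{2^{-(\alpha+1)/p}\le|\lambda|\le1\}.
\end{align*}
On $H^p$ we have instead $\sigma_{su}=\overline\D$ and $\sigma_{ap}=\T$.
\end{example}

\begin{example}\label{ex2}
Let $\varphi(z)=z+1$ and $w=(E-c)/(1-cE)$, where $0<c<1$. Then $b_j=(w/\lambda)^j$, and $|w|\to1$ uniformly as $y\to0$. Hence $D^-=\infty$ for $0<|\lambda|<1$, while $\Lambda=\{-c\}$. The proof of Theorem \ref{semi} shows that $M_w$ is bounded below. So on every $A^p_\alpha$,
$$\sigma_{ap}=\T\cup\{-c\}.$$
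\end{example}

\section{Further questions}

On Bergman spaces, Theorem \ref{semi} does not decide whether the range can be closed when the kernel and the cokernel both have infinite dimension.

\begin{open1}
Let $\varphi$ be hyperbolic or parabolic. If $\W-\lambda$ has closed range on $A^p_\alpha$ and is not injective, must it be surjective?
\end{open1}

The proof of Theorem \ref{Hsur} relies on the corona theorem, and the Bergman space proofs rely on potential theory in one variable.

\begin{open2}
What replaces $\Omega$, $D^+$ and $D^-$ for automorphisms of the unit ball of $\mathbb C^n$?
\end{open2}

\end{document}
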